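\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newcommand{\id}{\mathds{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Stability of Gapped Spin Chains at Phase Coexistence\\ under Inhomogeneous Long-Range Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szehr and Wolf proved that weak finite-range perturbations preserve the gap of the parent Hamiltonian of an injective matrix product state. We remove injectivity, the matrix product form and frustration-freeness. Suppose that the translation invariant phases of a finite-range spin chain all have gap at least $\gamma$. Then their number $m$ is finite. We show that every weak perturbation, translation invariant or not, can be compensated by $m-1$ weak local fields so that large rings have $m$ nearly degenerate ground states and a gap of almost $\gamma$ above them. For $m=1$ no field is needed. Translation invariant perturbations need no compensation in the bulk: some phases may disappear, but the others remain gapped and their gaps vary continuously. The perturbations only need a small first moment, and this decay condition is optimal.
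\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the effect of weak extensive perturbations on gapped quantum spin chains. The best understood examples of such chains are the parent Hamiltonians of matrix product states (MPS) \cite{FNW,PVWC}. Building on work of Yarotsky \cite{Yar}, Szehr and Wolf \cite{SW} showed that their gap survives weak finite-range perturbations if the MPS satisfies an injectivity condition called (G1). The same conclusion follows from the theorem of Michalakis and Zwolak \cite{MZ} on frustration-free Hamiltonians with local topological order, combined with \cite{CMPS}. There the terms of diameter $r$ have to decay faster than $r^{-3}$. Later work treated open chains \cite{MN} and the bulk gap of infinite systems \cite{NSYbulk}.

Without (G1) several phases coexist, and the picture changes. A uniform field of strength $\epsilon$ closes the gap on rings of length of order $1/\epsilon$ \cite{SPC}. An inhomogeneous field can even produce exponentially many ground states. Stability has been proved under additional assumptions. Nachtergaele, Sims and Young \cite{NSY} treat frustration-free models whose phases are related by a symmetry that the perturbation respects. Lapa and Levin \cite{LL} treat symmetric long-range perturbations of Ising models, in a norm that is not comparable with ours. Quantum Pirogov--Sinai theory \cite{BKU,DFF} needs no symmetry, but it starts from a classical Hamiltonian and uses exponential decay.

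We prove two theorems that assume neither a symmetry nor any special form of the Hamiltonian. The first says that weak fields coupled to the order parameters are the only source of instability. Any weak perturbation, however disordered, can be compensated by such fields, and then the full degeneracy and almost the full gap are retained. The second says that under translation invariant perturbations each surviving phase stays gapped, with a continuous gap. Both hold for terms of size $f(r)$ with $\sum_r rf(r)$ small, and both fail for every weight of smaller order than $r$. They apply in particular to parent Hamiltonians of arbitrary MPS in canonical form.

The proof is variational. Its main step locates a domain wall by a measurement whose energy cost is small uniformly in the length of the chain. An excitation within one phase is handled in the same way, because on two copies of the chain it becomes a domain wall of a string operator. Several ingredients are classical: the IMS localization formula \cite{CFKS}, disorder operators \cite{KC}, the implementation of the exchange of two copies through the split property \cite{DL}, the variational treatment of interfaces \cite{Mod}, and the approximation of tangent functionals by unique ones \cite{LR}.

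\section{Preliminaries}

This section fixes the setting and states the results that we use. For operator algebraic background see \cite{BR}.

\subsection{Notation}

Each site of $\mathbb Z$ carries the space $\mathbb C^d$, $d\ge2$, and $\tau^x$ denotes translation by $x$. An \emph{interaction} $\Psi$ is a family of self-adjoint terms $\Psi_{x,r}$, supported in the intervals $[x,x+r)$, such that
\begin{equation}\label{norm}
\|\Psi\|:=\sum_{r\ge1}r\,\sup_x\|\Psi_{x,r}\|<\infty .
\end{equation}
The terms whose interval contains a given site have total norm at most $\|\Psi\|$. We put
\[
E_x=\sum_r\Psi_{x,r},\qquad H[s,t)=\sum_{s\le x<t}E_x,\qquad [H,X]=\sum_x[E_x,X]\quad(X\text{ local}).
\]
The ring Hamiltonian $H_N=H_N(\Psi)$ is the sum of the terms with $0\le x<N$ and $r\le N$, with sites read modulo $N$. Eigenvalues $\lambda_1\le\lambda_2\le\dots$ are counted with multiplicity.

The \emph{doubled chain} consists of two copies with interaction $\Psi\otimes\id+\id\otimes\Psi$. The unitary $S_I$ exchanges the copies on a finite set $I$. The automorphism $\Theta$ exchanges them everywhere, and $\Theta_-$ exchanges them on $(-\infty,0)$.

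\subsection{Phases and their gaps}

Let $\Psi$ be translation invariant (TI). The minimum of $\nu(E_0)$ over TI states $\nu$ is denoted by $e(\Psi)$. The minimizers are the TI ground states, and the extreme minimizers are called \emph{phases}. Phases are ergodic. By the mean ergodic theorem, a local projection can therefore distinguish two different phases with arbitrarily small error.

A state $\omega$ is \emph{$\gamma$-gapped}, where $\gamma>0$, if
\begin{equation}\label{gap}
\omega(X^*[H,X])\ge\gamma\big(\omega(X^*X)-|\omega(X)|^2\big)\qquad\text{for all local }X.
\end{equation}
The largest such $\gamma$ is its \emph{gap}. The inequality is preserved under simultaneous limits of states and interactions. Condition \eqref{norm} bounds the surface energy, so the dynamics exists and the local observables are a core for its generator \cite[Theorem 6.2.6]{BR}. Thus \eqref{gap} says that $\omega$ is a ground state whose GNS Hamiltonian has a one-dimensional kernel and no spectrum in $(0,\gamma)$. Such a state is pure.

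Pure TI states are clustering, and distinct ones are inequivalent. Hence finitely many of them are linearly independent, and any state dominated by a multiple of a mixture of them is again such a mixture.

A pure state is \emph{split} if it is quasi-equivalent to the product of its restrictions to $(-\infty,0)$ and $[0,\infty)$. Equivalently, its GNS space factorizes as $\cH_-\otimes\cH_+$, with each half-chain acting irreducibly on its factor. The following result extends Hastings' area law \cite{Has}.

\begin{theorem}[Matsui \cite{Mat}]\label{matsui}
Every $\gamma$-gapped state of a finite-range TI interaction is split.
\end{theorem}

We call a TI interaction \emph{gapped} if, for some $\gamma>0$, all its phases are $\gamma$-gapped and split. For finite range the second requirement is redundant. Periodic ground states are covered by grouping sites.

\subsection{Matrix product states and parent Hamiltonians}

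Matrices $A_1,\dots,A_d$ satisfy condition (G1) if, for some $L_0$, their products of each length $L\ge L_0$ span the full matrix algebra. After grouping sites, every TI MPS has a canonical form in which the matrices are block diagonal and each block satisfies (G1) \cite{PVWC}. The blocks generate pure TI states of the infinite chain \cite{FNW}. Let $\omega_1,\dots,\omega_m$ be the distinct ones.

The vectors $\sum\operatorname{tr}(XA_{i_1}\cdots A_{i_L})|i_1\dots i_L\rangle$, with $X$ arbitrary, form a space $\cG_L$. It is the sum of the supports of the $\omega_a$ on $L$ sites. The \emph{canonical parent interaction} consists of the translates of the projector onto $\cG_L^\perp$.

\begin{theorem}[{Nachtergaele \cite[Theorems 1 and 2]{Nac}}]\label{nacht}
There is a local operator $h'\ge0$ such that the states vanishing on all translates of $h'$ are exactly the mixtures of $\omega_1,\dots,\omega_m$. For the interaction formed by these translates, each $\omega_a$ has a positive gap.
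\end{theorem}

\section{Stability of the spectral gap at phase coexistence}

Our main theorem concerns arbitrary perturbations.

\begin{theorem}\label{main}
Let $h$ be a gapped TI interaction. Then $h$ has finitely many phases $\omega_1,\dots,\omega_m$. Let $\gamma_a$ be their gaps, let $\gamma=\min_a\gamma_a$, and fix local self-adjoint operators $O_a$ with $\omega_b(O_a)=\delta_{ab}$ and $\sum_aO_a=\id$.

For every $\delta>0$ there are $\epsilon>0$, $K$ and $N_0$ with the following property. For every $N\ge N_0$ and every interaction $\Phi$ with $\|\Phi\|\le\epsilon$ there are real numbers $v_{x,a}$ with $|v_{x,a}|\le K\|\Phi\|$ such that the eigenvalues of
\[
H_N(h+\Phi)+\sum_{x=0}^{N-1}\sum_{a=1}^mv_{x,a}\,\tau^x(O_a)-Ne(h)
\]
satisfy
\[
-\delta\le\lambda_1\le\lambda_m\le\delta,\qquad\lambda_{m+1}\ge\gamma-\delta .
\]
The double sum is a multiple of the identity if $m=1$. It can also be chosen so if a group of on-site symmetries fixes all terms of $h$ and $\Phi$ and permutes the phases transitively.
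\end{theorem}

For TI perturbations we can also say what happens without compensation. A state $\nu$ is called \emph{close to} $\omega_a$ if $\sum_b|\nu(O_b)-\delta_{ab}|\le1/4$.

\begin{theorem}\label{bulk}
Let $h$ be as above and $0<\delta<\gamma$. There is $\epsilon>0$ such that the following holds for all TI interactions $\Psi$ with $\|\Psi-h\|<\epsilon$.
\begin{enumerate}
\item Every phase of $\Psi$ is close to some $\omega_a$. For each $a$ there is at most one such phase, denoted $\omega_a^\Psi$.
\item The phase $\omega_a^\Psi$ is $(\gamma_a-\delta)$-gapped and split. In particular, the gapped interactions form an open subset of the TI interactions.
\item Both $\omega_a^\Psi$, in the weak$^*$ topology, and its gap are continuous on the set of those $\Psi$ for which this phase exists.
\item If $\Psi$ has $k$ phases, then as $N\to\infty$ the $k$ lowest eigenvalues of $H_N(\Psi)-Ne(\Psi)$ tend to zero, and $\liminf\lambda_{k+1}\ge\gamma-\delta$.
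\end{enumerate}
\end{theorem}

\begin{corollary}\label{mps}
Theorems~\ref{main} and~\ref{bulk} apply to the canonical parent interaction of every TI MPS in canonical form, for all sufficiently large $L$.
\end{corollary}

Under (G1) we have $m=1$, and every $L>L_0$ is allowed \cite{FNW}. Theorem~\ref{main} then gives the gap stability of \cite{SW}, for all perturbations that are small in the norm \eqref{norm}.

\section{Proof of Stability}

After an outline, Section~\ref{lemmas} develops the tools. Section~\ref{core} contains the energy estimates, and Section~\ref{finish} deduces the theorems.

\subsection{Outline of the proof}

We argue by contradiction, along a sequence of interactions that converges to $h$.
\begin{enumerate}
\item Two states that look like the same phase near a cut can be joined there at negligible cost. Together with the gap, this shows that a pair of domain walls of $h$ costs at least $\gamma$.
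\item In a long interval the perturbation has large total norm. We locate a wall by a gentle search, which reduces the problem to a short interval. Hence the lower bounds on wall energies persist.
\item The antisymmetrized product of two orthogonal states contains a wall of a string of exchange operators. The same search shows that it costs at least $\gamma$. This gives the gap.
\item Steps 2 and 3 require that no long stretch beginning and ending in the same phase has negative energy. For TI perturbations this is a normalization. In general we enforce it by choosing the fields successively from left to right.
\end{enumerate}

\subsection{Some Lemmas}\label{lemmas}

Throughout, $h$ is gapped and $e(h)=0$. We consider interactions $\Psi_n$ with $\|\Psi_n-h\|\to0$. Unless stated otherwise, $H[s,t)$ and $H_N$ refer to $\Psi_n$, and the index $n$ is suppressed. We assume that
\begin{equation}\label{apriori}
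H[s,t)\ge-C\qquad\text{for all }n\text{ and all }s<t .
\end{equation}
This holds if $\Psi_n$ is TI with $e(\Psi_n)=0$. Indeed, repeat the restriction of a state $\rho$ to $[s,t)$ periodically. The energy per period is nonnegative, and it differs from $\rho(H[s,t))$ by at most $2\|\Psi_n\|$. By dominated convergence,
\begin{equation}\label{tail}
T(\ell):=\sum_rr\,\sup_x\|(\Psi_n)_{x,r}\|\,\min(1,r/\ell)\longrightarrow0\qquad\text{whenever }\ell=\ell_n\to\infty .
\end{equation}

All limits in $n$, the symbol $o(1)$, and the phrase ``almost all $n$'' refer to a fixed free ultrafilter. Thus every sequence of states converges. If $x_{n,j}\to x_j$ for each $j$, and $x_j\to x$, then $x_{n,j_n}\to x$ for all $j_n\to\infty$ that stay below a suitable divergent sequence. Countably many such requirements can be met together. We express this by saying that $j\to\infty$ \emph{slowly}.

States and sites may be random, on a finite probability space that depends on $n$. The \emph{view} of $\rho$ from $s$ is the state $\lim\EE\,\rho\circ\tau^s$. For sites $s,t$ on different chains or at diverging distance, the \emph{joint view} is $X\otimes Y\mapsto\lim\EE\,\rho(\tau^s(X)\tau^t(Y))$. We use two consequences of purity repeatedly. A joint view with pure marginals is their product. A pure view is unchanged by conditioning on an event whose probability does not tend to zero.

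A \emph{segment} is a sequence of random triples $(\rho,s,t)$ with $\min(t-s)\to\infty$. Its \emph{energy} is
\[
\cE=\lim\EE\,\rho(H[s,t)),
\]
and its \emph{$h$-energy} is the same quantity with $h$ in place of $\Psi_n$. By \eqref{apriori}, discarding an event of vanishing probability does not increase the energy.

A \emph{measurement} is a finite family of operators $F_\alpha\ge0$ with $\sum F_\alpha^2=\id$. It turns $\rho$ into the random state $\rho(F_\alpha\cdot F_\alpha)/\rho(F_\alpha^2)$, and it \emph{changes} $X$ by $\sum F_\alpha XF_\alpha-X$. Suppose the $F_\alpha$ are functions of commuting self-adjoint operators. Let $F'_\alpha$ be the same functions with some arguments set to zero, so that the remaining arguments commute with $X$. The IMS identity $\sum F_\alpha XF_\alpha-X=-\frac12\sum[F_\alpha,[F_\alpha,X]]$ remains true with $F_\alpha-F'_\alpha$ in both commutators. Hence
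\begin{equation}\label{ims}
\Big\|\sum F_\alpha XF_\alpha-X\Big\|\le2\|X\|\sum\|F_\alpha-F'_\alpha\|^2 .
\end{equation}

We first construct a unitary that repairs a cut. For a unitary $u$ of the doubled chain supported in $[-\kappa,\kappa)$, put
\[
J=\sum_x\big(u^*\,\Theta_-(\id\otimes E_x)\,u-E_x^\circ\big),\qquad
Q_{x,y}=\tfrac12\big(\id-\tau^x(u)^*S_{[x,y)}\tau^y(u)\big)\quad(y-x\ge2\kappa).
\]
Here $E_x$ belongs to $h$, and $E_x^\circ$ equals $E_x\otimes\id$ for $x<0$ and $\id\otimes E_x$ for $x\ge0$. Only terms meeting $[-\kappa,\kappa)$ contribute to $J$, so the series converges.

\begin{lemma}\label{dress}
Let $\omega$ be a gapped split phase of $h$, let $\omega^{(2)}=\omega\otimes\omega$, and let $\eta>0$. There is a local unitary $u$ with $\Theta(u)=u$ and $\Theta_-(u)=u^*$ such that
\[
\|\omega^{(2)}(u^*\Theta_-(\cdot)u)-\omega^{(2)}\|\le2\eta,\qquad|\omega^{(2)}(J)|\le\eta,\qquad\omega^{(2)}(Q_{x,y})\le\eta^2 .
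\]
\end{lemma}

The two symmetries of $u$ have the following consequence. Fix $x_0$, and put $\mu_x=S_{[x_0,x)}\tau^x(u)$ for $x\ge x_0+\kappa$. Then $\mu_x=\mu_x^*=\mu_x^{-1}$, and $\mu_x$ commutes with $\mu_y$ if $|x-y|\ge2\kappa$. Thus $Q_{x,y}=\frac12(\id-\mu_x\mu_y)$ is the projection onto the event $\mu_x\ne\mu_y$.

\begin{proof}
Work in the GNS representation of $\omega^{(2)}$, with vector $\Xi$ and Hamiltonian $\bH$. The flip $\hat S$ of the two factors $\cH_-$ implements $\Theta_-$. Let $W=\sum_x(\Theta_-(E^{(2)}_x)-E^{(2)}_x)$, where $E^{(2)}_x=E_x\otimes\id+\id\otimes E_x$. The operators $\hat S\bH\hat S$ and $\bH+W$ generate the same dynamics of an irreducible algebra, so they differ by a constant. Conjugating again by $\hat S$ and using $\Theta_-(W)=-W$ shows that the constant is zero. Hence $(\bH+W)\hat S\Xi=0$.

By Kaplansky's density theorem there are local contractions $Y_j$ converging strongly$^*$ to $|\hat S\Xi\rangle\langle\Xi|$. The averages
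\[
Y'_j=\int_0^1e^{it(\bH+W)}\,Y_j\,e^{-it\bH}\,dt
\]
have the same limit. They are quasi-local and lie in the domain of the generator. Moreover $\|(\bH+W)Y'_j-Y'_j\bH\|\le2$, so $\|[\bH,Y'_j]\|\le2+\|W\|$. Since the local observables are a core, we may therefore assume that the local operators $Y_j$ are bounded and have bounded commutators with $\bH$, uniformly in $j$.

Write $\langle\Xi,\hat S\Xi\rangle=\cos\varphi$ with $0\le\varphi<\pi/2$. This is possible because the overlap is the purity of a density matrix on $\cH_-$. The operator
\[
B=\frac{\varphi}{\sin\varphi}\big(|\hat S\Xi\rangle\langle\Xi|-|\Xi\rangle\langle\hat S\Xi|\big),
\]
with $B=0$ if $\varphi=0$, satisfies $e^B\Xi=\hat S\Xi$. It is even under $\Theta$ and odd under $\Theta_-$. Let $B_j$ be the part of $\frac{\varphi}{\sin\varphi}(Y_j-Y_j^*)$ with these parities. Then $B_j\to B$ strongly, and $\|[\bH,B_j]\|$ stays bounded because $W$ is bounded. The unitaries $u_j=e^{B_j}$ have the required symmetries, $u_j\Xi\to\hat S\Xi$, and $\|\bH u_j\Xi\|\le\|[\bH,B_j]\|$.

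Take $u=u_j$. Since $J+\Theta(J)=u^*Wu+u^*[\bH,u]$,
\[
2\,\omega^{(2)}(J)=\langle u\Xi,(\bH+W)u\Xi\rangle=\langle u\Xi-\hat S\Xi,(\bH+W)u\Xi\rangle ,
\]
which tends to zero with $j$. For large $j$ also $\|\hat Su\Xi-\Xi\|\le\eta$. This gives the first two bounds.

The flip associated with a type I factor is $\sum e_{ij}\otimes e_{ji}$ for any system of matrix units. Hence the translates $\hat S_x$ of $\hat S$ satisfy $\hat S_x\hat S_y=S_{[x,y)}$. Therefore
\[
\omega^{(2)}(Q_{x,y})=\tfrac14\|\hat S_x\tau^x(u)\Xi-\hat S_y\tau^y(u)\Xi\|^2\le\eta^2.\qedhere
\]
\end{proof}

Consider finitely many pieces of chains, which are half-lines or intervals of diverging length. Suppose that the views from the right end $t$ of one piece and from the left end $s'$ of another are the same phase $\omega$. To \emph{join} these ends, apply $u$ to the windows $[t-\kappa,t+\kappa)$ and $[s'-\kappa,s'+\kappa)$, discard the sites outside the pieces, and let $s'$ follow $t-1$. Joining the two ends of one piece gives a ring. We always let $\eta\to0$ slowly in this operation.

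\begin{lemma}\label{join}
The view from the junction is $\omega$, and joining changes the total mean energy by $o(1)$.
\end{lemma}

\begin{proof}
The joint view from the two ends is $\omega^{(2)}$, so the first claim follows from Lemma~\ref{dress}. Fix $u$. The change of energy involves only terms that meet a window. It is linear in the interaction and bounded by a constant, depending on $u$, times its norm. We may thus replace $\Psi_n$ by $h$, and approximate $h$ by finite-range truncations. For a truncation, the change is the expectation of the corresponding local operator $J$ near the two ends. Hence the limit of the change is $\omega^{(2)}(J)$ for each junction. Now let $\eta\to0$.
\end{proof}

The next lemma is the place where the gap enters.

\begin{lemma}\label{insert}
Let $\Psi_n$ be TI with $e(\Psi_n)=0$. Let $\nu_n$ be $\gamma'$-gapped phases of $\Psi_n$ that converge to a gapped split phase $\omega$ of $h$. Consider a segment whose views from both ends are $\omega$. Let $0\le D\le\id$ be a random observable supported in $[s,t)$, at diverging distance from the ends. Then
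\[
\cE\ge\gamma'\lim\Big(\EE\,\rho(D)-2\sqrt{\EE\,\nu_n(D)}\Big).
\]
In particular, if phases $\nu_n'$ of $\Psi_n$ also converge to $\omega$, then $\nu'_n=\nu_n$ for almost all $n$.
\end{lemma}

\begin{proof}
Replace the part $[s,t)$ of a chain in the state $\nu_n$ by the segment, joining at both ends. For each realization this is a local channel applied to $\nu_n$. Let $K_i$ be its Kraus operators and $\Omega$ the GNS vector of $\nu_n$. The energy of the chain increases by $\sum_i\nu_n(K_i^*[H,K_i])$. By Lemma~\ref{join} the mean of this quantity tends to $\cE$. By \eqref{gap} it is at least $\gamma'V$, where $V=\sum_i\|K_i\Omega-\nu_n(K_i)\Omega\|^2$. The triangle inequality gives
\[
\sqrt{\rho(D)}=\Big(\sum_i\|D^{1/2}K_i\Omega\|^2\Big)^{1/2}\le\sqrt{\nu_n(D)}+\sqrt V,
\]
so $V\ge\rho(D)-2\sqrt{\nu_n(D)}$. This proves the inequality.

If $\nu_n'\ne\nu_n$, take $\rho=\nu_n'$ and choose $D$ with $\nu_n'(D)\to1$ and $\nu_n(D)\to0$. Since $\cE=0$, we obtain the contradiction $0\ge\gamma'$.
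\end{proof}

It follows that $h$ has finitely many phases. Indeed, a limit $\omega$ of distinct phases would be a gapped TI ground state, hence pure, hence a phase. Lemma~\ref{insert} with $\Psi_n=h$ and $\nu_n=\omega$ excludes this. From now on a \emph{mixture} is a convex combination of the phases $\omega_1,\dots,\omega_m$. After a translation, the $O_a$ are supported in an interval $[0,c_0)$.

\begin{lemma}\label{label}
The following holds on chains and on rings of diverging length.
\begin{enumerate}
\item Let $I$ be a random interval, of nonrandom diverging length, whose mean energy is bounded above. Given $\rho$ and $I$, choose $x$ uniformly among every $c$-th site of $I$, where $c$ is fixed. Then the view from $x$ is a mixture.
\item Suppose that the views from finitely many sites at diverging distances are mixtures. There is a measurement, supported within a slowly growing distance of these sites, that assigns a \emph{label} in $\{1,\dots,m\}$ to each of them. It changes $H_N$ and all $H[s,t)$ by $o(1)$, uniformly, and preserves the joint view. Conditioned on an outcome of nonvanishing probability, the view from a site with label $a$ is $\omega_a$.
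\end{enumerate}
\end{lemma}

By \eqref{apriori}, the energy hypothesis in the first part holds for intervals inside a segment of finite energy, and for intervals on a ring whose mean energy is bounded above.

\begin{proof}
For $c=1$ the view is TI, and its energy density for $h$ is at most zero. So it is a mixture. The view for general $c$ is dominated by $c$ times this one.

For the second part choose Lipschitz functions $\varphi_a\ge0$ with $\sum\varphi_a^2=1$ and $\varphi_a(a)=1$. Put
\[
f_a=\varphi_a\Big(\frac1j\sum_{i=0}^{j-1}\tau^{ic_0}\Big(\sum_bb\,O_b\Big)\Big).
\]
By clustering, $\omega_b(f_a^2)\to\delta_{ab}$ as $j\to\infty$. Hence $\omega_b(f_a\cdot f_a)\to\delta_{ab}\,\omega_a$ in norm. Measure the translates of the $f_a$ at the given sites, with $j\to\infty$ slowly. This gives the conditional views.

At most $jc_0+r$ terms of length $r$ meet the support of the $f_a$. By \eqref{ims}, each changes by at most a constant times its norm times $\min(1,r/j)^2$. The total change is $O(T(j))=o(1)$. Fixed local observables change by $O(j^{-2})$, so the joint view is preserved.
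\end{proof}

We come to the search. Fix a cell length $c$, let $R=2c\ell$, and assume $t-s\ge4R$. Put $Z=\lfloor(t-s)/R\rfloor-2$. For $0\le z<Z$, \emph{block} $z$ consists of $\ell$ consecutive cells of length $c$, starting at $s+(z+1)R$. Suppose that each cell carries an operator $0\le o\le\id$. We require that these operators commute with each other, and that each commutes with every term of $H[s,t)$ whose interval misses its cell. Let $M_z$ be their average over block $z$. Put $M_z=1$ for $z<0$ and $M_z=0$ for $z\ge Z$.

\begin{lemma}\label{search}
There is a measurement by functions of the operators $o$, whose outcome determines an index $0\le z\le Z$, such that the resulting state is supported where
\[
M_{z-1}\ge\tfrac13\quad\text{and}\quad M_z\le\tfrac23 .
\]
It changes $H[s,t)$ by at most $C_c\,T(\ell)$, where $C_c$ depends only on $c$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\min(1,\max(0,3x-1))$. Define iterated soft majorities by
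\[
p^0_z=\phi(M_z),\qquad p_z^{k+1}=\phi\Big(\frac1{10}\sum_{i=0}^9p^k_{10z+i}\Big).
\]
The variable $p_z^k$ depends on the cells in a window of length $R_k=10^kR$. We descend through the levels $k$, maintaining an index $z$ with $p^k_{z-1}>0$ and $p^k_z<1$. We start with $z=0$ at a level with $10^{k-1}\ge Z$, where these two variables equal $1$ and $0$.

To descend one level, test the twenty children of the current pair. The test of a child $p$ has the operators $\sin(\pi q/2)$, called \emph{high}, and $\cos(\pi q/2)$, called \emph{low}. Here $q=\min(1,3p)$ for the first ten children and $q=\max(0,3p-2)$ for the last ten. High implies $p>0$, and low implies $p<1$. The first ten children have mean above $1/3$, so one of them has $q=1$ and is certainly high. The last ten have mean below $2/3$, so one of them is certainly low. Hence some high child is immediately followed by a low one, and we continue with the first such pair. At level zero this gives the support property, and necessarily $0\le z\le Z$.

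We estimate the change of the terms of a fixed length $r$. Put $\psi_r=\sup_x\|\Psi_{x,r}\|$. Since $\|\sum F_\alpha Y_\alpha F_\alpha\|\le\max\|Y_\alpha\|$ for every measurement, we may add the changes caused by successive stages, each maximized over the earlier outcomes. Let $j\ge0$ be minimal with $r\le R_j$.

For one term, set the operators $o$ of the cells that it meets to zero. Let $\Delta_k$ be the sum over $z$ of the norms of the resulting changes of $p^k_z$. The term meets at most two windows of level $j$, and $\phi$ is $3$-Lipschitz. Therefore
\[
\Delta_0\le3r/\ell,\qquad\Delta_j\le2,\qquad\Delta_{k+1}\le\tfrac3{10}\Delta_k .
\]
Put $\Delta=3r/\ell$ if $j=0$, and $\Delta=2$ otherwise. A test at level $k\ge j$ affects at most $2R_k$ terms of length $r$. By \eqref{ims}, all these levels together contribute at most a constant times
\[
\psi_r\sum_{k\ge j}R_k\,\Delta^2\big(\tfrac3{10}\big)^{2(k-j)}=10\,\psi_rR_j\Delta^2 .
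\]
For $j=0$ this equals $180\,c\,\psi_rr^2/\ell$, and $r/\ell\le2c$. For $j\ge1$ it is at most $400\,r\psi_r$, and $r\ge\ell$.

If $j\ge1$, we treat the levels below $j$ as one stage. Given the earlier outcomes, they involve only cells in two adjacent windows of level at most $j$. So they affect at most $3R_j\le30r$ terms, each by at most $2\psi_r$. Summing over $r$ proves the lemma.
\end{proof}

\subsection{The core argument}\label{core}

A segment has \emph{type} $(a,b)$ if its views from the left and right ends are $\omega_a$ and $\omega_b$. Let $w_{ab}$ be the infimum of the $h$-energies of such segments, and $\sigma_{ab}$ the infimum of their energies. Both are finite. The lower bound is \eqref{apriori}, and a product of $\omega_a$ and $\omega_b$ on a slowly growing interval gives an upper bound. Lemmas~\ref{join} and~\ref{insert}, applied with $\Psi_n=h$, give
\begin{equation}\label{w}
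w_{aa}=0,\qquad w_{ab}\le w_{aa'}+w_{a'b},\qquad w_{ab}+w_{ba}\ge\gamma_a\quad(a\ne b).
\end{equation}
For the last inequality, join segments of types $(a,b)$ and $(b,a)$, and take $D=f_b^2$ at the junction.

Call the sequence $\Psi_n$ \emph{balanced} if \eqref{apriori} holds and $\sigma_{aa}\ge0$ for all $a$. Every TI sequence with $e(\Psi_n)=0$ is balanced. Indeed, joining a segment to a translate of an independent copy gives $\sigma_{aa}\le2\sigma_{aa}$.

\begin{proposition}\label{walls}
For a balanced sequence, $\sigma_{ab}\ge w_{ab}$ for all $a,b$.
\end{proposition}

\begin{proof}
Let $a\ne b$. We claim that
\begin{equation}\label{bellman}
\sigma_{ab}\ge\min_{b'\ne a}\,(w_{ab'}+\sigma_{b'b}).
\end{equation}
Take a segment of type $(a,b)$ with energy at most $\sigma_{ab}+\eta$. Fix an observable $0\le P\le\id$, supported in $[0,c)$, with $\omega_a(P)\ge0.9$ and $\omega_{a'}(P)\le0.1$ for $a'\ne a$. Apply Lemma~\ref{search} to the translates of $P$, with $\ell\to\infty$ slowly. In particular, arrange $\ell\|\Psi_n-h\|\to0$. The energy and the type of the segment are unchanged.

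For fixed $\ell$, the states on the first and last block converge to $\omega_a$ and $\omega_b$. By clustering, the events $M_0\le2/3$ and $M_{Z-1}\ge1/3$ therefore have vanishing probability when $\ell\to\infty$ slowly. So we may assume $0<z<Z$.

Let $s'$ and $t'$ be the left ends of independent uniformly chosen cells in the blocks $z-1$ and $z$. Then
\[
\EE\,\rho\big(\tau^{s'}(P)\,\tau^{t'}(\id-P)\big)=\EE\,\rho\big(M_{z-1}(1-M_z)\big)\ge\tfrac19 .
\]
Measure the labels $a',b'$ at $s',t'$ by Lemma~\ref{label}. The left side tends to the mean of $\omega_{a'}(P)\,\omega_{b'}(\id-P)$. This product is at most $0.1$ unless $a'=a$ and $b'\ne a$. Hence that event has limiting probability at least $1/90$.

Condition on the labels. Each conditioned segment still has type $(a,b)$, so its energy is at least $\sigma_{ab}$. If $a'=a$, cut it at $s'$ and $t'$. The middle part has length at most $2R$, so its energy equals its $h$-energy. The three parts contribute at least $0+w_{ab'}+\sigma_{b'b}$. Averaging over the labels shows that the minimum in \eqref{bellman} is at most $\sigma_{ab}+90\eta$. This proves the claim.

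Iterating \eqref{bellman} gives labels $a=a_0,a_1,\dots$ with $a_{i+1}\ne a_i$ and $\sigma_{a_ib}\ge w_{a_ia_{i+1}}+\sigma_{a_{i+1}b}$, as long as $a_i\ne b$. A repeated label would give a closed loop with $\sum w_{a_ia_{i+1}}\le0$, contrary to \eqref{w}. So the sequence reaches $b$, and $\sigma_{ab}\ge\sum w_{a_ia_{i+1}}+\sigma_{bb}\ge w_{ab}$.
\end{proof}

Next we apply the search to the string operators $\mu_x$.

\begin{proposition}\label{twist}
Let the sequence be balanced. Let $u$ be given by Lemma~\ref{dress} for $\omega_a$ and a fixed $\eta<1/6$. Consider a segment of the doubled chain whose views from both ends are $\omega_a\otimes\omega_a$, and put $q=\lim\EE\,\rho(Q_{s,t})$. Then
\[
\cE\ge\gamma_a(1-6\eta)(q-7\eta^2).
\]
\end{proposition}

\begin{proof}
Assume $\cE<\infty$. Use cells of length $2\kappa$, let $\ell\to\infty$ slowly, and put $s_0=s-R$. To the cell $[x-\kappa,x+\kappa)$ attach $o=\id-Q_{s_0,x}$. A term of the doubled Hamiltonian $H[s,t)$ that misses this cell is $\Theta$-invariant and lies entirely inside or entirely outside the string. So it commutes with $o$, and Lemma~\ref{search} applies.

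The search preserves the energy and the view from $t$. It also commutes with all $\Theta$-invariant observables near $s$. The new view $\rho'$ from $s$ therefore satisfies $\frac12(\rho'+\rho'\circ\Theta)=\omega_a\otimes\omega_a$. By purity, $\rho'=\omega_a\otimes\omega_a$.

The operators $\mu_x$ at $s_0$, $s$, $t$ and at the cell centres commute with each other and with the search, so we may treat them as random signs. If $z=0$, at least a third of the signs in the first block differ from $\mu_{s_0}$. If $z=Z$ and $\mu_s\ne\mu_t$, then either $\mu_{s_0}\ne\mu_s$, or at least a third of the signs in the last block differ from $\mu_t$. By Lemma~\ref{dress} and Markov's inequality, these three events have limiting probabilities at most $3\eta^2$, $\eta^2$ and $3\eta^2$. Hence $0<z<Z$ has limiting probability at least $q-7\eta^2$. On the complementary event the energy is nonnegative, by balance.

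Condition on $0<z<Z$. Let $D$ be the spectral projection for $[1/9,1]$ of the average of $Q_{x,y}$ over the centres $x$ in block $z-1$ and $y$ in block $z$. It is supported between the outer ends of these blocks. The average is at least $M_{z-1}(1-M_z)$, so $\rho(D)=1$. On the other hand $(\omega_a\otimes\omega_a)(D)\le9\eta^2$.

Choose $s'$ and $t'$ uniformly at distance between $R/4$ and $R/2$ to the left and to the right of the two blocks. Measure the labels of both copies at both sites. If one of the four labels differs from $a$, then by Proposition~\ref{walls} and \eqref{w} that copy has energy at least $\gamma_a$, and the other copy has nonnegative energy.

If all four labels equal $a$, the two outer parts have nonnegative energy. The energy of the middle part equals its $h$-energy. The state $\omega_a\otimes\omega_a$ is a $\gamma_a$-gapped split phase of the doubled interaction $h$, which is all that Lemmas~\ref{dress}--\ref{insert} use. So Lemma~\ref{insert} bounds the energy of the middle part below by $\gamma_a(1-6\eta)$. Averaging completes the proof.
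\end{proof}

We now pass to rings of length $N=N_n\to\infty$. Let $y$ be uniform on an interval $[0,\ell)$ of diverging length $\ell\le N$. We assume that $H_N$ differs by $o(1)$, uniformly in $y$, from the ring Hamiltonian formed from the terms that start in $[y,y+N)$.

\begin{proposition}\label{ring}
Let the sequence be balanced, and let $\Gamma$ be a set of $k\ge1$ labels. Suppose that:
\begin{enumerate}
\item[(i)] for each $a\in\Gamma$ there is a segment $(\rho_a,y,y+N)$ of type $(a,a)$ and energy zero;
\item[(ii)] if $\lambda_{k+1}$ stays bounded, then the view from $y$ of the uniform mixture of the $k+1$ lowest eigenvectors of $H_N$ is a mixture of the $\omega_a$ with $a\in\Gamma$.
\end{enumerate}
Then $\lambda_1,\dots,\lambda_k\to0$ and $\lim\lambda_{k+1}\ge\min_{a\in\Gamma}\gamma_a$.
\end{proposition}

\begin{proof}
Choose $y'$ uniformly in $[y+N/3,y+2N/3)$. A ring state gives two segments, on $[y,y')$ and $[y',y+N)$: restrict it to the arc enlarged by $N/7$ on each side, and extend arbitrarily. By \eqref{tail}, their energies add up to the limit of the ring energy. Measuring the labels at $y$ and $y'$, and using Proposition~\ref{walls} with $w_{ab}+w_{ba}\ge0$, we obtain $\lim\lambda_1\ge0$.

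Join the ends of each segment in (i), and decompose the resulting density matrices. This gives random unit vectors $\chi_a$, which we take independent given $y$. They have view $\omega_a$ from $y$ and mean energy $o(1)$. So $\lambda_1\to0$. The operators $\tau^y(f_b)$ distinguish the $\chi_a$, so their overlaps tend to zero in mean. In some realization, all overlaps and all the nonnegative numbers $\langle\chi_a,(H_N-\lambda_1)\chi_a\rangle$ are therefore $o(1)$. The min-max principle gives $\lambda_k\to0$.

Next let $\xi$ be a random antisymmetric unit vector of the doubled ring, with bounded mean energy and view $\omega_a\otimes\omega_a$ from $y$. We claim that its limiting energy is at least $\gamma_a$. Measure the labels of both copies at $y'$. If one differs from $a$, the claim follows from Proposition~\ref{walls} and \eqref{w}. Otherwise the vector has been multiplied by $\tau^{y'}(f_a\otimes f_a)$ and is still antisymmetric. Since $\Theta(u)=u$, the product $(\id-2Q_{y,y'})(\id-2Q_{y',y+N})$ is the exchange of the two rings. Hence $Q_{y,y'}+Q_{y',y+N}$ acts as the identity on antisymmetric vectors. Applying Proposition~\ref{twist} to both arcs gives energy at least $\gamma_a(1-6\eta)(1-14\eta^2)$. As $\eta$ is arbitrary, the claim follows.

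Finally, assume that $\lambda_{k+1}$ stays bounded. Choose the operators $f_a$ of Lemma~\ref{label} for the mixed state in (ii). For each realization of $y$ and the $\chi_a$, choose a unit vector $\psi$ in the span of the $k+1$ lowest eigenvectors such that
\[
\langle\chi_a,\tau^y(f_a)\psi\rangle=0\qquad\text{for all }a\in\Gamma .
\]
Measure the label of $\psi$ at $y$. The state $\psi$ is dominated by $k+1$ times the mixed state in (ii). So only labels $a\in\Gamma$ have nonvanishing probability, and the resulting unit vector $\psi_a$ has view $\omega_a$.

Conditioned on such a label, $\chi_a$ still has view $\omega_a$. Its mean energy is still $o(1)$, because $H_N\ge-o(1)$. The antisymmetric unit vector $(\chi_a\otimes\psi_a-\psi_a\otimes\chi_a)/\sqrt2$ thus has view $\omega_a\otimes\omega_a$ and the same limiting energy as $\psi_a$. By the claim, this energy is at least $\gamma_a$. Since $\lambda_{k+1}\ge\langle\psi,H_N\psi\rangle$, and the measurement changes $H_N$ by $o(1)$, the proof is complete.
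\end{proof}

It remains to balance an inhomogeneous perturbation.

\begin{proposition}\label{balance}
Suppose that all terms of $\Phi_n$ start at sites $x\ge0$, and that $\ell\to\infty$ and $\ell\|\Phi_n\|\to0$. There are numbers $v_{x,a}$, uniformly of size $o(1/\ell)$, such that adding the terms $\sum_av_{x,a}\tau^x(O_a)$ to $h+\Phi_n$ gives a balanced sequence. If $N\ge10\ell$, this sequence satisfies hypothesis (i) of Proposition~\ref{ring} for all labels.
\end{proposition}

\begin{proof}
Put $g_a=\frac1m\sum_{a'}w_{a'a}$. In the difference $g_a-g_b$, each term satisfies $w_{a'a}-w_{a'b}\le w_{ba}$. For $a\ne b$, the term $a'=a$ is at most $w_{ba}-\gamma$. Hence
\begin{equation}\label{strict}
g_b+w_{ba}\ge g_a+\gamma/m\qquad(a\ne b).
\end{equation}

\emph{Construction.} Let $x_i=5i\ell$. For $i=1,2,\dots$ in turn, define
\[
\Lambda_{i,a}=\inf\big(g_b+\rho(H[s,x_i))\big),\qquad\beta_{i,a}=g_a-\Lambda_{i,a}.
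\]
The infimum runs over labels $b$, sites $s\le-\ell$, and \emph{trial states} $\rho$. These agree with $\omega_b$ on $(-\infty,s+\ell)$ and with $\omega_a$ on $[x_i-\ell,\infty)$. The Hamiltonian includes the fields of the earlier stages. Then set $v_{x,a}=\beta_{i,a}/\ell$ for $x\in[x_i,x_i+\ell)$. At all other sites the fields vanish.

\emph{The fields are small.} We show that $\sup_{i,a}|\beta_{i,a}|\to0$. If not, there is $0<\eta\le\gamma/(2m)$ such that, for almost all $n$, there is a first stage $i+1$ at which $|\beta_{i+1,a}|>\eta$ for some $a$. We may assume that $a$ does not depend on $n$. The state $\omega_a$ and \eqref{strict} show that $\Lambda_{1,a}\to g_a$, so $i\ge1$. Discard all perturbing terms that start at or beyond $x_{i+1}$. The remaining interactions converge to $h$.

We check \eqref{apriori} for them. Let $E_{\min}(s,t)$ be the bottom of the spectrum of $H[s,t)$. Product states show that $E_{\min}$ is additive over two adjacent intervals, up to a bounded error. It is bounded on intervals on which the perturbation has bounded total norm, in particular on those of length at most $5\ell$. It follows that $\Lambda_{j,a}=E_{\min}(0,x_j)+O(1)$. So $E_{\min}(0,x_j)$ is bounded for $j\le i$, and hence $E_{\min}(s,t)$ is bounded for all $s<t$.

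A trial state for $\Lambda_{i,a}$ is also one for $\Lambda_{i+1,a}$, with additional energy $\beta_{i,a}+o(1)$. Thus $\lim\Lambda_{i+1,a}\le g_a$.

For the converse, take a trial state for $\Lambda_{i+1,a}$ that is optimal up to $o(1)$, with left label $b$. Choose $t$ uniformly in $[x_i-3\ell,x_i-2\ell)$ and $x$ uniformly in $[x_i,x_i+\ell)$. Measure the labels $b'$ at $t$ and $a'$ at $x$. Given the labels, join the part $[s,t)$ to $\omega_b$ on the left and to $\omega_{b'}$ on the right. This gives trial states for $\Lambda_{i,b'}$. So $g_b$ plus the energy of this part is at least $g_{b'}-\lim\beta_{i,b'}$.

The part $[t,x_{i+1})$ has $h$-energy at least $w_{b'a'}+w_{a'a}$. Up to $o(1)$, the perturbation on it is the field of stage $i$. The expectation of that field is determined by the view from $x$, and equals $\EE\,\beta_{i,a'}+o(1)$. Therefore
\[
\lim\Lambda_{i+1,a}\ge\lim\EE\big(g_{b'}+w_{b'a'}+\beta_{i,a'}-\beta_{i,b'}+w_{a'a}\big)\ge\lim\EE\,(g_{a'}+w_{a'a})\ge g_a .
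\]
The second inequality is trivial for $a'=b'$. Otherwise it follows from \eqref{strict} and $2\eta\le\gamma/m$. Thus $\beta_{i+1,a}\to0$, a contradiction.

We now keep all terms. We have shown that $\Lambda_{i,a}=g_a+o(1)$ uniformly, and that the perturbation has total norm $o(1)$ on intervals of length $O(\ell)$. The argument above gives \eqref{apriori}.

\emph{Balance.} Take a segment of type $(a,a)$ on $[s',t')$, with energy $\cE$. On its left, join an almost optimal trial state for $\Lambda_{i,a}$, where $x_i\le s'<x_{i+1}$. If $s'<x_1$, use $\omega_a$ instead. On its right, join $\omega_a$. The result is a trial state for $\Lambda_{j,a}$, where $j\ge1$ is minimal with $x_j\ge t'+2\ell$. Hence $g_a+\cE\ge g_a$.

\emph{Hypothesis (i).} Take an almost optimal trial state for $\Lambda_{i,a}$, where $x_i\le N<x_{i+1}$. Its view from $y+N$ is $\omega_a$, and its energy on $[s,y+N)$ is $g_a-g_b$. Measure the label $a'$ at $y$. Proposition~\ref{walls} and \eqref{strict} give
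\[
g_a\ge\lim\EE\,(g_b+w_{ba'}+w_{a'a})\ge g_a+\frac\gamma m\lim\Pr(a'\ne a).
\]
So the view from $y$ is $\omega_a$. The energy on $[y,y+N)$ is then at most $g_a-g_b-w_{ba}\le0$, and by balance it is zero.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{bulk} and Corollary~\ref{mps}}\label{finish}

\begin{proof}[Proof of Theorem~\ref{main}]
Finiteness was shown after Lemma~\ref{insert}. Suppose that the theorem fails for some $\delta$. Then there are $N_n\ge n$ and $\Phi_n$ with $\|\Phi_n\|\le n^{-2}$ for which no fields bounded by $n\|\Phi_n\|$ have the stated properties. We may delete the terms of $\Phi_n$ that start at $x<0$.

We use Proposition~\ref{ring} with $\Gamma=\{1,\dots,m\}$. Hypothesis (ii) then follows from Lemma~\ref{label}. If $N\|\Phi_n\|\to0$, apply the proposition to $\Psi_n=h$ and $\rho_a=\omega_a$. Since $\Phi_n$ moves the eigenvalues by $o(1)$, the choice $v=0$ works.

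Otherwise put $\ell=\lceil1/(n\|\Phi_n\|)\rceil$. Then $\ell\to\infty$, $\ell\|\Phi_n\|\to0$, and $N\ge10\ell$ for almost all $n$. Proposition~\ref{balance} provides fields of size $o(n\|\Phi_n\|)$. The perturbing terms that start in $[0,\ell)$ or $[N,N+\ell)$ have total norm $o(1)$, so Proposition~\ref{ring} applies. In both cases we have a contradiction.

In the symmetric case, $w_{ab}$ is invariant under the induced permutations of the labels. So $g_a$ does not depend on $a$. By induction on $i$, neither do $\Lambda_{i,a}$ and $\beta_{i,a}$. Since $\sum_aO_a=\id$, the fields are multiples of the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bulk}]
Since $|e(\Psi)-e(h)|\le\|\Psi-h\|$, we may normalize all TI interactions by $e(\Psi)=0$. Every TI sequence $\Psi_n\to h$ is then balanced.

\emph{Location of the phases.} Let $\nu_n$ be a phase of $\Psi_n$. Its limit $\nu$ is a mixture $\sum p_a\omega_a$. Consider the segment $(\nu_n,0,t)$, with $t$ uniform in $[L_n,2L_n)$. By ergodicity we can choose $L_n$ so large that the joint view from the ends is $\nu\otimes\nu$. The energy is zero. Measuring the labels at the ends gives
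\[
0\ge\sum_{a,b}p_ap_bw_{ab}\ge\frac\gamma2\sum_{a\ne b}p_ap_b .
\]
Thus $\nu_n$ converges to a single $\omega_a$. In particular, for small $\epsilon$ every phase is close to some $\omega_a$.

\emph{The gap when the phase is unique.} Suppose that $\nu_n\to\omega_a$ is the only phase of $\Psi_n$ and is not $(\gamma_a-\delta)$-gapped. For fixed $n$, the translation averages of ring states of bounded energy converge to $\nu_n$ as $N\to\infty$. Also $\lambda_1\le2\|\Psi_n\|$, as the restriction of $\nu_n$ shows.

If $\lambda_2-\lambda_1\ge\gamma_a-\delta$ held for infinitely many $N$, the corresponding ground states would be unique, hence TI, and \eqref{gap} would pass to their limit $\nu_n$. So $\lambda_2-\lambda_1<\gamma_a-\delta$ for all large $N$. Choose $N_n$ large enough, and $y$ uniform on the whole ring. Then Proposition~\ref{ring} applies with $\Gamma=\{a\}$ and $\rho_a=\nu_n$, and gives a contradiction. Hence the gap bound holds, for small $\epsilon$, whenever the phase is unique.

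\emph{The gap in general.} Fix $\Psi$. Let $G$ be the set of its TI ground states that, for some $a$, are close to $\omega_a$ and $(\gamma_a-\delta)$-gapped. This set is compact. The function $e$ is concave and continuous on the separable Banach space of TI interactions. By Mazur's theorem it is G\^ateaux differentiable on a dense set, and there the TI ground state is unique.

Let $Y$ be a local self-adjoint observable, regarded also as a TI interaction. For small $\eta>0$, choose an interaction within distance $\eta^2$ of $\Psi+\eta Y$ that has a unique TI ground state $\nu_\eta$. Comparing energies gives $\nu_\eta(Y)\le\nu(Y)+2\eta$ for every TI ground state $\nu$ of $\Psi$. The limit points of $\nu_\eta$ as $\eta\to0$ lie in $G$. So some state in $G$ assigns to $Y$ a value at most $\nu(Y)$. By the Hahn--Banach theorem, the TI ground states form the closed convex hull of $G$. By Milman's theorem, every phase lies in $G$.

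\emph{Uniqueness.} Two sequences of phases close to $\omega_a$ both converge to $\omega_a$, and they are gapped. By Lemma~\ref{insert} they coincide for almost all $n$. After decreasing $\epsilon$, this proves conclusion 1.

\emph{The split property.} Let $\nu_n\to\omega_a$ be phases, and let $s_n\to-\infty$ be arbitrary. Proposition~\ref{twist} with $\eta=1/10$, applied to the zero-energy segment $(\nu_n\otimes\nu_n,s_n,0)$, gives $q\le0.07$. For small $\epsilon$, the phase $\nu=\omega_a^\Psi$ therefore satisfies $\limsup_{s\to-\infty}(\nu\otimes\nu)(Q_{s,0})\le1/4$.

In the GNS representation of $\nu\otimes\nu$, with vector $\Xi$, let $V$ be a weak limit point of $\tau^s(u)^*S_{[s,0)}$. Then $\langle\Xi,Vu\Xi\rangle\ge1/2$ and $VX=\Theta_-(X)V$ for all observables $X$. By irreducibility, $V$ is a nonzero multiple of a unitary. So $(\nu\otimes\nu)\circ\Theta_-$ is a vector state. Its restriction to one copy is the product of the two half-chain restrictions of $\nu$. That product is thus normal in the irreducible representation of $\nu$, and hence quasi-equivalent to $\nu$. This completes conclusion 2.

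\emph{Continuity and rings.} We have shown that $\omega_a^{\Psi_n}\to\omega_a$, and, since $\delta$ is arbitrary, that the limit of the gaps is at least $\gamma_a$. It is at most $\gamma_a$ because \eqref{gap} passes to limits. This is continuity at $h$. By conclusion 2, every $\Psi$ in the neighbourhood can take the role of $h$, which gives conclusion 3. Conclusion 4 follows from Theorem~\ref{main}, applied to $\Psi$ with $\Phi=0$ and arbitrarily small tolerance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mps}]
Let $h'$ be as in Theorem~\ref{nacht}, let $L$ be at least its range, and let $\Pi$ be the projector onto $\cG_L^\perp$. Since $\cG_L\subset\ker h'$, we have $\Pi\ge h'/\|h'\|$. Also $\omega_a(\Pi)=0$. So the phases of the parent interaction are exactly the $\omega_a$. For these states the left side of \eqref{gap} equals $\sum_x\omega_a(X^*\tau^x(\Pi)X)$, and likewise for $h'$. The gap for $h'$ therefore implies a gap for $\Pi$. Theorem~\ref{matsui} gives the split property.
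\end{proof}

\section{Discussion}

We have shown that coexisting gapped phases of a spin chain can be destabilized only by the fields that favour one phase over another. Two examples show that the restrictions on the perturbation are needed.

\emph{The decay condition is optimal.} Let $h$ consist of the on-site projectors $|1\rangle\langle1|$ on a chain of qubits. This is a parent interaction of a product state, with $m=\gamma=1$. Let $\Phi$ consist of the translates of $R^{-1}|0\rangle\langle0|^{\otimes R}$. Each $1$ in a configuration costs one unit of energy and removes at most $R$ terms of $\Phi$. So all configurations whose $1$'s are at least $R$ sites apart are ground states, and the conclusions of both theorems fail. If the weight $r$ in \eqref{norm} is replaced by $W(r)$, the norm of $\Phi$ becomes $W(R)/R$. Hence no weight with $\liminf W(r)/r=0$ suffices.

\emph{The fields cannot be omitted for $m\ge2$.} Consider the Ising chain
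\[
\sum_x|n_x-n_{x+1}|+\sum_x\epsilon_xn_x,\qquad n_x\in\{0,1\},
\]
on a ring of length $2jR$, with $\epsilon_x=\pm2/R$ on alternating blocks of length $R$. We can write $\epsilon_x=b_x-b_{x-1}$ with $|b_x|\le1$, so summation by parts shows that the energy is nonnegative. Setting $n_x=1$ on any union of negative blocks, and $n_x=0$ elsewhere, gives energy zero. A perturbation of norm $2/R$ thus creates at least $2^j$ ground states. This also shows that Theorem~\ref{bulk} needs translation invariance.

We finally compare with the remaining conclusions of \cite{SW}. If $\Psi$ has a single phase, Theorem~\ref{bulk} shows that its ring ground states are eventually unique, and they converge to that phase. If $\Psi$ has finite range, all its phases have exponentially decaying correlations, by the exponential clustering theorem \cite{NS}. Analytic dependence on the perturbation cannot hold across a point of coexistence, where the ground state jumps. Within a phase we have proved continuity only.

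Because the proof uses compactness, it gives no numerical value for $\epsilon$. For unperturbed interactions of infinite range we assumed the split property. We showed that it is inherited by their TI perturbations, but we have not derived it from the gap alone.

\end{document}
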